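\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\def\bC{\mathbb C} \def\bR{\mathbb R} \def\bP{\mathbb P} \def\bi{\mathbf i}
\def\fc{\mathfrak c} \def\fg{\mathfrak g} \def\fh{\mathfrak h}
\def\fk{\mathfrak k} \def\fl{\mathfrak l} \def\fm{\mathfrak m}
\def\fs{\mathfrak s} \def\ft{\mathfrak t} \def\fz{\mathfrak z}
\def\cL{\mathcal L} \def\cW{\mathcal W} \def\ttE{\mathtt E}
\def\tSL{\mathrm{SL}} \def\tAd{\mathrm{Ad}} \def\tEnd{\mathrm{End}}
\def\tad{\operatorname{ad}} \def\half{\tfrac12}

\begin{document}
\title[Horizontal $\tSL(2)$s]{An elementary proof of the classification of horizontal $\tSL(2)$s}
\author{Claude}
\date{Autonomous unpublished manuscript}

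\begin{abstract}
We deduce Robles's classification of the horizontal $\tSL(2)$s on a Mumford--Tate domain from the conjugacy of maximal tori in compact groups and the minimization of a quartic polynomial.
\end{abstract}

\maketitle

\section{Introduction}

By the orbit theorems of Schmid \cite{Sch} and Cattani--Kaplan--Schmid \cite{CKS}, a degenerating variation of Hodge structure is approximated by orbits of horizontal $\tSL(2)$s. After partial results of Cattani--Kaplan \cite{CK} and Usui \cite{Usui}, Robles \cite{Rob} classified these $\tSL(2)$s on an arbitrary Mumford--Tate domain $D=G_\bR/K^0$. They correspond to the Levi subalgebras on which the Hodge grading is distinguished, taken modulo the Weyl group of $K^0$. The same data classify the $\bR$--split polarized mixed Hodge structures (PMHS) on $D$. The purpose of this paper is to give a short proof of both statements (Theorems \ref{T:SL2} and \ref{T:PMHS}).

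The proof in \cite{Rob} reduces the problem to Hodge--Tate degenerations and classifies those first. It draws on the Bala--Carter theorem \cite{BC}, the Djokovi\'c--Kostant--Sekiguchi correspondence, characteristic vectors of real nilpotent orbits, Rao's conjugacy theorem, No\"el's noticed nilpotents \cite{Noel}, and the conjugacy of Matsuki points. We use none of these. Nor do we use the Jacobson--Morozov theorem, the orbit theorems, or any theorem asserting that there are finitely many nilpotent orbits or a dense one.

They are replaced by the following observation (Lemma \ref{L:min}). Let $\fm=\oplus\,\fm^p$ be the semisimple part of a Levi subalgebra, with its Hodge grading, and let $Z\in\fm$ act on $\fm^p$ by $2p$. A horizontal $\tSL(2)$ in $\fm$ with neutral element $Z$ is a solution $x\in\fm^1$ of $[x,\bar x]=Z$. To find one, minimize
\[
  \|Z-[x,\bar x]\|^2
\]
over the vector space $\fm^1$. At a minimum, the first derivative shows that the error $Z-[x,\bar x]$ lies in the kernel of $\tad x:\fm^0\to\fm^1$, and the second derivative shows that this map is onto. In the distinguished case $\dim\fm^0=\dim\fm^1$, so the error vanishes. In the other direction, the Levi subalgebra is recovered from $x$ as the centralizer of a maximal torus in the compact stabilizer of $x$.

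Several of the ideas are borrowed. Passing to the centralizer of a maximal torus of a stabilizer is the method of Bala--Carter \cite{BC}, Vinberg \cite{Vin} and No\"el \cite{Noel}, and it underlies the minimal Levi subalgebras of \cite{Rob}. Our uniqueness argument combines the open orbit argument for Mal'cev's theorem \cite{Kos} with the convexity argument of Kempf and Ness \cite{KN}. The first and second variations of the norm square of a moment map were studied by Kirwan \cite{Kir} and Ness \cite{Ness}. Schmid and Vilonen \cite[Lemma 2.11]{SV} identify the critical points on a nilpotent orbit with standard triples. Closest to Lemma \ref{L:min} is the work of Biquard, Collier, Garc\'ia-Prada and Toledo \cite{BCGT} on the horizontal holomorphic sectional curvature of $D$. They describe its critical points by standard triples, and bound it in terms of the open orbit provided by a theorem of Vinberg. Sikorski and Sawicki \cite{SS} have recently combined critical points with Vinberg's theory to classify spinors. Lemma \ref{L:min} is an affine variant of these moment map computations. What we add is that, applied on the whole of $\fm^1$ and followed by a dimension count, it produces the open orbit and the real triple at once, so that no classification of nilpotent elements has to be imported.

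Notation and standard facts are collected in \S\S\ref{S:rep}--\ref{S:hodge}. The proof of Theorem \ref{T:SL2} consists of \S\ref{S:mu} and \S\ref{S:prf}. Mixed Hodge structures enter only in Theorem \ref{T:PMHS}, through their well-known equivalence with horizontal $\tSL(2)$s; we prove that equivalence in \S\ref{S:pmhs} to keep the paper self-contained. The bracket--generating hypothesis of \cite{Rob} plays no role here. Kerr, Pearlstein and Robles \cite[\S1.8]{KPR} had already removed it, by reduction to the bracket--generating case.

\section{Representation theory background}\label{S:rep}

\subsection{Levi subalgebras and distinguished elements}\label{S:levi}

Let $\fg_\bC$ be a complex reductive Lie algebra with Cartan subalgebra $\fh$. Let $\ttE\in\fh$ be a \emph{grading element}, meaning that the roots take integer values on it, and write $\fg^p$ for the $p$--eigenspace of $\tad\ttE$.

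The \emph{Levi subalgebras} $\fl\supset\fh$ are the centralizers of the subspaces of $\fh$. We always write
\[
  \fl=\fz\oplus\fm ,
\]
where $\fz\subset\fh$ is the center and $\fm=[\fl,\fl]$. The algebra $\fl$ is the centralizer of $\fz$, and also of a generic grading element in $\fz$. Since $\ttE\in\fl$, both $\fl$ and $\fm$ are graded, with $\fl^0=\fz\oplus\fm^0$ and $\fl^p=\fm^p$ for $p\ne0$. Let $Z_\fl$ be the component of $2\ttE$ in $\fm$; it acts on $\fm^p$ by $2p$. Choose positive roots for $\fm$ that are nonnegative on $\ttE$. As in \cite{Rob}, we call $Z_\fl$ \emph{distinguished} if
\begin{itemize}
\item[(D1)] $\dim\fm^0=\dim\fm^1$, and
\item[(D2)] $\sigma(\ttE)\in\{0,1\}$ for every simple root $\sigma$ of $\fm$.
\end{itemize}

\subsection{Compact groups}

We use the following textbook facts about a compact Lie group $K$ with Lie algebra $\fk$; see \cite[Chapter IV]{Kna} and \cite[\S III.8]{BtD}.
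\begin{itemize}
\item[(K1)] Any two maximal abelian subalgebras of $\fk$ are $K$--conjugate.
\item[(K2)] If $K$ is connected, then centralizers of tori are connected, and the normalizer of a maximal abelian $\ft\subset\fk$ acts on $\ft$ as the Weyl group of $\fk_\bC$.
\item[(K3)] Every finite-dimensional complex representation of $K$ extends to the complexification $K_\bC$, and $K_\bC=K\exp(\bi\fk)$.
\end{itemize}

\subsection{Standard triples}\label{S:triples}

A \emph{standard triple} $\{N^+,Y,N\}$ satisfies $[Y,N^+]=2N^+$, $[Y,N]=-2N$ and $[N^+,N]=Y$. The zero triple is allowed. Such a triple is the image of
\begin{equation}\label{E:basis}
  \begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
  \begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
  \begin{pmatrix}0&0\\1&0\end{pmatrix}
\end{equation}
under a homomorphism from $\mathfrak{sl}_2$. To a real standard triple we attach
\begin{equation}\label{E:cayley}
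  x=\half(N^++N-\bi Y),\qquad Z=\bi(N-N^+),\qquad
  \varrho=\exp\tfrac{\bi\pi}{4}(x+\bar x).
\end{equation}
For \eqref{E:basis} one has $\varrho=\frac1{\sqrt2}\left(\begin{smallmatrix}1&\bi\\ \bi&1\end{smallmatrix}\right)$, and multiplying $2\times2$ matrices gives
\begin{equation}\label{E:rho}
  \tAd_\varrho\{N^+,Y,N\}=\{x,Z,\bar x\},\qquad
  \varrho=\exp(\bi N)\,2^{-Y/2}\exp(\bi N^+).
\end{equation}

\section{Hodge theory background}\label{S:hodge}

\subsection{Mumford--Tate domains}

Let $G_\bR$ be the identity component of the group of real points of a reductive algebraic group, and $G_\bC$ that of the group of complex points. Fix a \emph{Hodge representation} of weight $n$. This is an algebraic representation $G_\bR\to\mathrm{Aut}(V_\bR,Q)$ with injective differential, together with a circle $\varphi:S^1\to G_\bR$ that defines a $Q$--polarized Hodge structure $V_\bC=\oplus_{p+q=n}V^{p,q}$; here $\varphi(z)$ acts on $V^{p,q}$ by $z^{p-q}$. We regard $\fg_\bR$ as a subalgebra of $\tEnd(V_\bR)$ and identify $\varphi$ with its Hodge filtration. The \emph{Mumford--Tate domain} is $D=G_\bR\cdot\varphi$, and its compact dual is $\check D=G_\bC\cdot\varphi$.

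Each $\psi\in D$ determines an element $\ttE_\psi\in\bi\fg_\bR$, a multiple of the derivative of the circle $\psi$, which acts on $V_\psi^{p,n-p}$ by $p-\frac n2$. Put $\ttE=\ttE_\varphi$ and let $\fg_\bC=\oplus\,\fg^p$ be the resulting grading, so that $\overline{\fg^p}=\fg^{-p}$. The stabilizer $K^0\subset G_\bR$ of $\varphi$ is compact, with Lie algebra $\fk^0=\fg^0\cap\fg_\bR$. It is connected by (K2), being the centralizer of $\varphi(S^1)$ in a maximal compact subgroup of the connected group $G_\bR$.

Fix a maximal abelian subalgebra $\ft\subset\fk^0$. It contains $\bi\ttE$, so $\fh=\ft_\bC$ is a Cartan subalgebra of $\fg_\bC$. Let $\cW^0$ be the Weyl group of $(\fg^0,\fh)$. The roots are imaginary on $\ft$. Hence, for every Levi subalgebra $\fl\supset\fh$, the algebras $\fl$, $\fz$ and $\fm$ are stable under conjugation, and $Z_\fl\in\bi\ft$. We write $\fz_\bR=\fz\cap\ft$, and we do not distinguish $\fl$ from its real form $\fl_\bR\supset\ft$, which is automatically $\varphi$--stable.

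\subsection{Horizontal $\tSL(2)$s}

A \emph{horizontal $\tSL(2)$} is a pair $(\upsilon,\psi)$, where $\psi\in D$ and $\upsilon:\tSL_2\bC\to G_\bC$ is a homomorphism with $\upsilon(\tSL_2\bR)\subset G_\bR$, such that the elements $x,Z,\bar x$ attached to $\upsilon$ by \eqref{E:basis} and \eqref{E:cayley} have degrees $1,0,-1$ for $\tad\ttE_\psi$. Let $\Upsilon_D$ be the set of $G_\bR$--conjugacy classes of these pairs. (The base point $\psi$ is left implicit in the notation of \cite{Rob}. It has to be counted as part of the data; see Example \ref{eg:base}.)

For $x\in\fg^1$ define
\[
  \mu(x):=[x,\bar x]\in\bi\fk^0,\qquad\text{and set}\qquad
  X:=\{x\in\fg^1\mid[\mu(x),x]=2x\}.
\]
The map $\mu$ is $K^0$--equivariant. Conjugating the equation for $X$ gives $[\mu(x),\bar x]=-2\bar x$, so $x\in X$ exactly when $\{x,\mu(x),\bar x\}$ is a standard triple. As $\tSL_2\bC$ is simply connected, $X$ is the set of horizontal $\tSL(2)$s with base point $\varphi$. Since $D=G_\bR/K^0$, it follows that
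\begin{equation}\label{E:X}
  \Upsilon_D=X/K^0 .
\end{equation}

\subsection{The Hodge metric}

Let $a^*$ be the adjoint of $a\in\fg_\bC$ for the positive definite Hermitian form $Q(\varphi(\bi)u,\bar v)$ on $V_\bC$. An element $a\in\fg^p$ is $Q$--skew and commutes with $\varphi(\bi)$ up to the sign $(-1)^p$, so $a^*=(-1)^{p+1}\bar a$. Give $\fg_\bC$ the Hermitian inner product $\langle a,b\rangle=\mathrm{tr}(ab^*)$, for which $(\tad a)^*=\tad(a^*)$. Thus $\tad a$ is self-adjoint for $a\in\bi\fk^0$, and $\tad\bar x$ is the adjoint of $\tad x$ for $x\in\fg^1$. For $x\in\fg^1$ and $a\in\fg_\bC$, invariance of the trace and the Jacobi identity give, respectively,
\begin{align}
  \langle a,\mu(x)\rangle&=\langle[a,x],x\rangle,\label{E:A}\\
  \langle[\mu(x),a],a\rangle&=\|[\bar x,a]\|^2-\|[x,a]\|^2.\label{E:B}
\end{align}

\subsection{Polarized mixed Hodge structures}\label{S:pmhs}

This subsection is not needed for Theorem \ref{T:SL2}.

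Let $F\in\check D$, let $N\in\fg_\bR$ be nilpotent with $NF^p\subset F^{p-1}$, and let $W$ be the weight filtration of $N$ centered at $n$. The pair $(F,N)$ is a \emph{PMHS on $D$} if
\begin{itemize}
\item $(F,W)$ is a mixed Hodge structure,
\item $Q(\cdot,N^k\cdot)$ polarizes $\ker N^{k+1}\subset\mathrm{Gr}^W_{n+k}$ for each $k\ge0$, and
\item $\exp(\bi yN)F\in D$ for $y\gg0$.
\end{itemize}
The last condition says that the associated nilpotent orbit lies in $D$, rather than in another open $G_\bR$--orbit. The PMHS is \emph{$\bR$--split} if there is a bigrading $V_\bC=\oplus I^{p,q}$ with
\begin{equation}\label{E:split}
  F^p=\bigoplus_{r\ge p}I^{r,s},\qquad W_\ell=\bigoplus_{p+q\le\ell}I^{p,q},
  \qquad\overline{I^{p,q}}=I^{q,p}.
\end{equation}
In that case $I^{p,q}=F^p\cap\overline{F^q}\cap W_{p+q}$ is the Deligne splitting, and $NI^{p,q}\subset I^{p-1,q-1}$. Let $\Psi_D$ be the set of $G_\bR$--conjugacy classes of $\bR$--split PMHS on $D$. The next statement is due to Cattani, Deligne, Kaplan and Schmid; see \cite[\S3]{CKS}.

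\begin{proposition}\label{P:dict}
The map $(\upsilon,\psi)\mapsto(F,N)=(\varrho^{-1}\psi,N)$ is a $G_\bR$--equivariant bijection from horizontal $\tSL(2)$s to $\bR$--split PMHS on $D$. With $\zeta=\ttE_\psi-\half Z$, the Deligne splitting is
\begin{equation}\label{E:I}
  I^{p,q}=\{v\in V_\bC\mid Yv=(p+q-n)v,\ \ \zeta v=\half(p-q)v\},
\end{equation}
and $Y$ and $N^+$ preserve $F$.
\end{proposition}

\begin{proof}
Start with $(\upsilon,\psi)$, and define $I^{p,q}$ by \eqref{E:I}. The element $\zeta$ is imaginary, and horizontality says that it commutes with the triple. So $\tAd_\varrho^{-1}\ttE_\psi=\half Y+\zeta$. The eigenspaces of this operator split $F$, and those of the real operator $Y$ split $W$. This gives \eqref{E:split}. The operators $N^+,Y,N$ have bidegrees $(1,1)$, $(0,0)$, $(-1,-1)$. In particular the first two preserve $F$, and \eqref{E:rho} yields
\begin{equation}\label{E:orbit}
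  \exp(\bi yN)F=y^{-Y/2}\exp(\bi N)F=y^{-Y/2}\varrho F\qquad(y>0).
\end{equation}
This point lies in $D$. As $Y$ and $\zeta$ are $Q$--skew, $I^{p,q}$ pairs under $Q$ only with $I^{n-p,n-q}$. Suppose that $0\ne v\in I^{p,q}$ is primitive, that is, $N^+v=0$, and put $k=p+q-n$. By \eqref{E:rho}, $u=\exp(\bi N)v=2^{k/2}\varrho v$ lies in $V_\psi^{p,n-p}$. Therefore
\[
  0<\bi^{2p-n}Q(u,\bar u)=\bi^{2p-n}Q(v,\exp(-2\bi N)\bar v)
  =\tfrac{2^k}{k!}\,\bi^{p-q}Q(v,N^k\bar v).
\]
So $(F,N)$ is an $\bR$--split PMHS on $D$.

Conversely, start with $(F,N)$, and define $Y,\zeta\in\tEnd(V_\bC)$ by \eqref{E:I}. Then $Y$ is real, $\zeta$ is imaginary, $[Y,N]=-2N$ and $[\zeta,N]=0$. Because $N^k$ maps the $k$--eigenspace of $Y$ isomorphically onto the $(-k)$--eigenspace, a unique $N^+\in\tEnd(V_\bC)$ completes $\{Y,N\}$ to a standard triple. By uniqueness $N^+$ is real and commutes with $\zeta$. So it has bidegree $(1,1)$, and \eqref{E:orbit} holds, with $\varrho$ and $y^{-Y/2}$ in $\mathrm{GL}(V_\bC)$. Hence the filtration $\exp(\bi yN)F$ is split by the eigenspaces of
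\[
  \ttE_y:=\tAd(y^{-Y/2}\varrho)(\half Y+\zeta)
  =\tfrac{\bi}{2}(yN-y^{-1}N^+)+\zeta .
\]
Since $\ttE_y$ is imaginary, these eigenspaces form the Hodge decomposition of that filtration. For large $y$ the filtration lies in $D$, and then $\ttE_y\in\fg_\bC$. From
\[
  [\ttE_y,N]=-\tfrac{\bi}{2y}Y\qquad\text{and}\qquad[\ttE_y,Y]=\bi(yN+y^{-1}N^+)
\]
we obtain $Y,N^+\in\fg_\bR$. Now \eqref{E:orbit} shows that $\psi=\varrho F\in D$, and $\ttE_\psi=\ttE_1=\half Z+\zeta$ shows that the triple is horizontal at $\psi$. The two constructions are equivariant and inverse to each other.
\end{proof}

\section{The moment map}\label{S:mu}

For a Levi subalgebra $\fl=\fz\oplus\fm$ containing $\fh$, set
\[
  X_\fl:=\{x\in\fm^1\mid\mu(x)=Z_\fl\}\ \subset\ X .
\]
Equivalently, $X_\fl$ consists of those $x\in\fm$ for which $\{x,Z_\fl,\bar x\}$ is a standard triple. Let $K_\fl$ be the centralizer of $\fz$ in $K^0$. This compact group has Lie algebra $\fk^0\cap\fl$, a real form of $\fl^0$. It preserves $\fm^1$ and fixes $Z_\fl\in2\ttE+\fz$, so it acts on $X_\fl$.

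We show that $X_\fl$ is a single $K_\fl$--orbit when $Z_\fl$ is distinguished (Proposition \ref{P:orbit}), and then explain how to recover $\fl$ from a point of that orbit (Lemma \ref{L:torus}).

\subsection{A minimization problem}

\begin{lemma}\label{L:min}
For every Levi subalgebra $\fl\supset\fh$, the function $f(x)=\|Z_\fl-\mu(x)\|^2$ attains its minimum on $\fm^1$. At every minimum point $x$,
\[
  [Z_\fl-\mu(x),x]=0\qquad\text{and}\qquad[x,\fm^0]=\fm^1 .
\]
\end{lemma}

\begin{proof}
By \eqref{E:A}, $2\|x\|^2=\langle Z_\fl,\mu(x)\rangle\le\|Z_\fl\|\,\|\mu(x)\|$ on $\fm^1$. So the sublevel sets of $f$ are bounded, and a minimum exists.

Let $x$ be a minimum point and put $\xi=Z_\fl-\mu(x)\in\fm^0\cap\bi\fk^0$. Let $v\in\fm^1$ and $t\in\bR$. By \eqref{E:A} and the self-adjointness of $\tad\xi$,
\[
  0=\tfrac{d}{dt}\Big|_{0}f(x+tv)
  =-2\,\tfrac{d}{dt}\Big|_{0}\langle\xi,\mu(x+tv)\rangle
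  =-4\operatorname{Re}\langle[\xi,x],v\rangle .
\]
Taking $v=[\xi,x]$ gives the first assertion.

Now let $v\in\fm^1$ be orthogonal to $[x,\fm^0]$. Then $[\bar x,v]\in\fm^0$ is orthogonal to $\fm^0$, so it vanishes, and so does its conjugate $[x,\bar v]$. Thus $\mu(x+tv)=\mu(x)+t^2\mu(v)$, and
\[
  f(x+tv)=f(x)-2t^2\langle\xi,\mu(v)\rangle+t^4\|\mu(v)\|^2 .
\]
Minimality forces $\langle\xi,\mu(v)\rangle\le0$. On the other hand, \eqref{E:A} and \eqref{E:B} give
\[
  \langle\xi,\mu(v)\rangle=\langle[Z_\fl,v],v\rangle-\langle[\mu(x),v],v\rangle
  =2\|v\|^2+\|[x,v]\|^2 .
\]
Hence $v=0$.
\end{proof}

\subsection{The distinguished case}

\begin{proposition}\label{P:orbit}
Suppose that $\dim\fm^0=\dim\fm^1$. Then $X_\fl$ is nonempty and $K_\fl$ acts transitively on it. For every $x\in X_\fl$, the map $\tad x:\fm^0\to\fm^1$ is bijective.
\end{proposition}

\begin{proof}
Let $x$ minimize $f$. By Lemma \ref{L:min}, the map $\tad x:\fm^0\to\fm^1$ is surjective, hence bijective, and it annihilates $Z_\fl-\mu(x)$. So $\mu(x)=Z_\fl$. Therefore the minimum value is zero, and $X_\fl$ is exactly the set of minimum points. Only transitivity remains to be shown.

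The set $\Omega=\{x\in\fm^1\mid[\fl^0,x]=\fm^1\}$ contains $X_\fl$. It is Zariski open in a complex vector space, and so is connected. It is also a union of open orbits of $(K_\fl)_\bC$, and so is a single orbit. Given $x,x'\in X_\fl$, we may therefore use (K3) to write $x'=k\exp(a)\,x$ with $k\in K_\fl$ and $a\in\fl\cap\bi\fk^0$. Then $\exp(a)\,x=k^{-1}x'$ lies in $X_\fl$. Let $x=\sum x_\lambda$ be the orthogonal decomposition into eigenvectors of $\tad a$; the eigenvalues $\lambda$ are real. By \eqref{E:A},
\[
  0=\langle a,\mu(\exp(a)\,x)-\mu(x)\rangle
  =\sum_\lambda\lambda\,(e^{2\lambda}-1)\,\|x_\lambda\|^2 .
\]
Since $\lambda(e^{2\lambda}-1)>0$ for $\lambda\neq0$, we conclude that $[a,x]=0$, and $x'=kx$.
\end{proof}

\subsection{The Levi subalgebra of a horizontal $\tSL(2)$}

For $x\in X$, let $\fc_x=\{a\in\fk^0\mid[a,x]=0\}$. This is the Lie algebra of the stabilizer of $x$ in $K^0$, a compact group.

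\begin{lemma}\label{L:torus}
Let $x\in X$.
\begin{itemize}
\item[(a)] If $Z_\fl$ is distinguished and $x\in X_\fl$, then $\fz_\bR$ is a maximal abelian subalgebra of $\fc_x$.
\item[(b)] If $\fs\subset\ft$ is a maximal abelian subalgebra of $\fc_x$, and $\fl$ is its centralizer in $\fg_\bC$, then $Z_\fl$ is distinguished and $x\in X_\fl$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $x\in\fl$, we have $\fz_\bR\subset\fc_x$. An element of $\fc_x$ that commutes with $\fz_\bR$ lies in $\fl^0=\fz\oplus\fm^0$. Its component in $\fm^0$ commutes with $x$, and so vanishes by Proposition \ref{P:orbit}.

(b) Since $x$ commutes with $\fs$, it lies in $\fl^1=\fm^1$. By maximality $\fc_x\cap\fl=\fs\subset\fz$, and therefore
\[
  \fc_x\cap\fm=0 .
\]
Both $Z_\fl$ and $\mu(x)$ lie in $\fm\cap\bi\fk^0$ and act on $x$ by $2$. So $\bi(Z_\fl-\mu(x))\in\fc_x\cap\fm$, which proves that $x\in X_\fl$. Now \eqref{E:B} reads
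\begin{equation}\label{E:C}
  \|[\bar x,a]\|^2=\|[x,a]\|^2+2p\,\|a\|^2\qquad\text{for }a\in\fm^p .
\end{equation}
The case $p=0$ shows that the kernel of $\tad x:\fm^0\to\fm^1$ is stable under conjugation. The kernel is therefore spanned by $\fc_x\cap\fm$, and is zero. The case $p=1$ shows that the adjoint $\tad\bar x:\fm^1\to\fm^0$ is injective too. This proves (D1).

Finally, let $\sigma$ be a root of $\fm$ with $\sigma(\ttE)\ge2$, and let $a$ be a root vector for $\sigma$. By \eqref{E:C}, $[\bar x,a]\ne0$. Hence $\sigma=\beta+\gamma$ for roots $\beta,\gamma$ of $\fm$ with $\beta(\ttE)=1$ and $\gamma(\ttE)\ge1$. Both are positive, so $\sigma$ is not simple. This proves (D2).
\end{proof}

\section{Classification theorems}

\subsection{Statements}

Define
\[
  \cL_{\varphi,\ft}:=\{\text{Levi subalgebras }\fl\supset\fh\mid
  Z_\fl\text{ is distinguished}\},\qquad
  \Lambda_{\varphi,\ft}:=\cL_{\varphi,\ft}/\cW^0 .
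\]
The following are Theorems 5.9 and 5.5 of \cite{Rob}, together with the existence statement of Lemma 5.3 there. They hold for every Mumford--Tate domain $D$.

\begin{theorem}[Robles]\label{T:SL2}
For each $\fl\in\cL_{\varphi,\ft}$ there is a standard triple of the form $\{x,Z_\fl,\bar x\}$ in $[\fl,\fl]$. Every such triple defines a horizontal $\tSL(2)$ with base point $\varphi$, whose $G_\bR$--conjugacy class depends only on the $\cW^0$--orbit of $\fl$. The resulting map $\Lambda_{\varphi,\ft}\to\Upsilon_D$ is a bijection.
\end{theorem}

\begin{theorem}[Robles]\label{T:PMHS}
Given $\fl\in\cL_{\varphi,\ft}$ and a triple as in Theorem \ref{T:SL2}, put $\varrho=\exp\frac{\bi\pi}{4}(x+\bar x)$ and $(F,N)=\varrho^{-1}\cdot(\varphi,\bar x)$.
\begin{itemize}
\item[(a)] The pair $(F,N)$ is an $\bR$--split PMHS on $D$, and $[\fl]\mapsto[F,N]$ is a well-defined bijection $\Lambda_{\varphi,\ft}\to\Psi_D$.
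\item[(b)] The reduced limit is $\lim_{\operatorname{Im}z\to\infty}\exp(zN)F=\varrho^2F=\varrho\,\varphi$.
\item[(c)] The space $\varrho(I^{p,q})$ is the sum of the $\fh$--weight spaces $V^\lambda$ with $\lambda(\ttE)=p-\frac n2$ and $\lambda(Z_\fl)=p+q-n$.
\item[(d)] The induced splitting of $\fg_\bC$ satisfies $\fl\subset\oplus_p I^{p,p}_\fg$.
\end{itemize}
\end{theorem}

\begin{remark}
The Levi subalgebra $\fl=\fh$ corresponds to the trivial homomorphism, and to $N=0$. In \cite{Rob} the formula in (c) is written with the indices centered at weight $n=0$.
\end{remark}

\subsection{Proof of Theorem \ref{T:SL2}}\label{S:prf}

The triples in question are the points of $X_\fl$. By Proposition \ref{P:orbit} this set is nonempty and lies in a single $K^0$--orbit of $X$. By (K2), an element of $\cW^0$ is represented by some $k\in K^0$ normalizing $\ft$. Since $k$ fixes $\ttE$, we have $kX_\fl=X_{k\fl}$. In view of \eqref{E:X}, we obtain a well-defined map $\Lambda_{\varphi,\ft}\to X/K^0=\Upsilon_D$.

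\smallskip
\emph{Surjectivity.} Let $x\in X$, and choose a maximal abelian subalgebra $\fs\subset\fc_x$. By (K1), after conjugating $x$ and $\fs$ by an element of $K^0$ we may assume that $\fs\subset\ft$. Lemma \ref{L:torus}(b) then provides $\fl\in\cL_{\varphi,\ft}$ with $x\in X_\fl$.

\smallskip
\emph{Injectivity.} Let $\fl,\fl'\in\cL_{\varphi,\ft}$, and suppose that $k\in K^0$ carries $x\in X_\fl$ to $x'\in X_{\fl'}$. By Lemma \ref{L:torus}(a), both $k\fz_\bR$ and $\fz'_\bR$ are maximal abelian in $\fc_{x'}$. By (K1) we may multiply $k$ on the left by an element of the stabilizer of $x'$ so that $k\fz_\bR=\fz'_\bR$. Taking centralizers gives $k\fl=\fl'$. Now $k\ft$ and $\ft$ are both maximal abelian in $\fk^0\cap\fl'$. By (K1) again, $hk\ft=\ft$ for some $h\in K_{\fl'}$. Then $hk$ represents an element of $\cW^0$ that carries $\fl$ to $\fl'$.\qed

\subsection{Proof of Theorem \ref{T:PMHS}}

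Part (a) follows from Theorem \ref{T:SL2}, Proposition \ref{P:dict} and \eqref{E:rho}.

Since $Y$ and $N^+$ preserve $F$, the map $\tSL_2\bC\to\check D$ sending $g$ to $\upsilon(g)F$ factors through $g\mapsto g[1:0]\in\bP^1$. On $\bP^1$ we have $\exp(zN)[1:0]=[1:z]$, which tends to $[0:1]=\varrho^2[1:0]$. This proves (b).

By \eqref{E:I}, $I^{p,q}$ is the joint eigenspace of $\half Y+\zeta$ and $Y$ for the eigenvalues $p-\frac n2$ and $p+q-n$. Conjugation by $\varrho$ carries these two operators to $\ttE$ and $Z_\fl$, which proves (c).

Again by \eqref{E:I}, $\oplus_pI^{p,p}_\fg$ is the centralizer of $\zeta=\ttE-\half Z_\fl$ in $\fg_\bC$. As $\zeta\in\fz$, this proves (d).\qed

\subsection{Examples}

\begin{example}[Full flag domains]\label{eg:flag}
Suppose that $\fg_\bC$ is semisimple of rank $r$, and that $\sigma(\ttE)=1$ for all its simple roots. Then $\cW^0$ is trivial and $\dim\fm^0$ is the rank of $\fm$, while $\dim\fm^1$ counts the simple roots of $\fg_\bC$ that are roots of $\fm$. So $Z_\fl$ is distinguished exactly when these roots form a base for $\fm$. There are thus $2^r$ classes, as found in \cite{KPR}. Omitting the trivial class, we recover the three classes in rank two and the seven in rank three that are listed in \cite{Rob}.
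\end{example}

\begin{example}[The base point]\label{eg:base}
Let $G_\bR=\mathrm{SU}(2,2)$ be defined by the Hermitian form $\mathrm{diag}(1,-1,1,-1)$. Take the adjoint representation and $\ttE=\half\mathrm{diag}(3,1,-1,-3)$. This is a case of Example \ref{eg:flag}, and $K^0$ is the diagonal torus. The matrix units $e_{12}$ and $e_{34}$ lie in different $K^0$--orbits of $X$, and they correspond to different elements of $\Lambda_{\varphi,\ft}$. However, the permutation matrix of $(13)(24)$ belongs to $G_\bR$ and interchanges them. So the two homomorphisms $\upsilon$ are conjugate, although the two pairs $(\upsilon,\varphi)$ are not. The classification must therefore be read as a statement about pairs.
\end{example}

\begin{thebibliography}{BCGT23}

\bibitem[BC76]{BC}
P.~Bala and R.~W. Carter, \emph{Classes of unipotent elements in simple algebraic groups. I, II}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 401--425; \textbf{80} (1976), 1--17.

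\bibitem[BCGT21]{BCGT}
O.~Biquard, B.~Collier, O.~Garc\'ia-Prada, and D.~Toledo, \emph{Arakelov--Milnor inequalities and maximal variations of Hodge structure}, arXiv:2101.02759, 2021.

\bibitem[BtD85]{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics, vol.~98, Springer, 1985.

\bibitem[CK78]{CK}
E.~Cattani and A.~Kaplan, \emph{Horizontal $\mathrm{SL}_2$-orbits in flag domains}, Math. Ann. \textbf{235} (1978), 17--35.

\bibitem[CKS86]{CKS}
E.~Cattani, A.~Kaplan, and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. (2) \textbf{123} (1986), 457--535.

\bibitem[KN79]{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, 1979, 233--243.

\bibitem[KPR19]{KPR}
M.~Kerr, G.~Pearlstein, and C.~Robles, \emph{Polarized relations on horizontal $\mathrm{SL}(2)$'s}, Doc. Math. \textbf{24} (2019), 1295--1360; arXiv:1705.03117.

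\bibitem[Kir84]{Kir}
F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes, vol.~31, Princeton University Press, 1984.

\bibitem[Kna02]{Kna}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, second ed., Progress in Mathematics, vol.~140, Birkh\"auser, 2002.

\bibitem[Kos59]{Kos}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Nes84]{Ness}
L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem[No\"e98]{Noel}
A.~G. No\"el, \emph{Nilpotent orbits and theta-stable parabolic subalgebras}, Represent. Theory \textbf{2} (1998), 1--32.

\bibitem[Rob16]{Rob}
C.~Robles, \emph{Classification of horizontal $\mathrm{SL}(2)$s}, Compos. Math. \textbf{152} (2016), 918--954; arXiv:1405.3163.

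\bibitem[Sch73]{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[SV99]{SV}
W.~Schmid and K.~Vilonen, \emph{On the geometry of nilpotent orbits}, Asian J. Math. \textbf{3} (1999), 233--274; arXiv:math/0410033.

\bibitem[SS26]{SS}
B.~Sikorski and A.~Sawicki, \emph{The finite projective classification of complex spinors via momentum maps}, arXiv:2611.12549, 2026.

\bibitem[Usu93]{Usui}
S.~Usui, \emph{A numerical criterion for admissibility of semi-simple elements}, Tohoku Math. J. (2) \textbf{45} (1993), 471--484.

\bibitem[Vin75]{Vin}
\`E.~B. Vinberg, \emph{The classification of nilpotent elements of graded Lie algebras}, Dokl. Akad. Nauk SSSR \textbf{225} (1975), 745--748.

\end{thebibliography}
\end{document}
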